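\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{EG}[Thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\X}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\oU}{\overline{\mathfrak U}}
\newcommand{\oV}{\overline{\mathfrak V}}
\newcommand{\oF}{\overline{\mathfrak F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sz}{\mathsf z}
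\newcommand{\sw}{\mathsf w}

\begin{document}

\title{Stable ramified maps in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kim--Kresch--Oh compactification of the space of maps from curves with prescribed ramification to smooth projective targets over any Noetherian base. The extension is a proper algebraic stack with finite diagonal, and its only new points are maps with an inseparable component. In degree $d$ there are none in characteristic $p>d$, and the stack of stable ramified maps is a proper Deligne--Mumford stack whenever $d!$ is invertible. For projective spaces this bound is sharp in every genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and motivation}
Let $X$ be a smooth projective scheme over a Noetherian base $B$, let $\beta$ be a curve class of degree $d$, and let $\mu=(\mu_1,\ldots,\mu_n)$ be a sequence of positive integers. Consider maps of class $\beta$ from smooth $n$-pointed curves of genus $g$ to $X$ which have ramification index $\mu_i$ at the $i$-th marking, have no other ramification, and separate the markings. Over an algebraically closed field of characteristic zero, Kim, Kresch and Oh compactified the space of these maps by the stack $\oU_{g,\mu}(X,\beta)$ of stable ramified maps to Fulton--MacPherson degenerations of $X$. Their main theorem \cite[Theorem 4.2.3]{KKO} says that this is a proper Deligne--Mumford stack. Here we remove the hypothesis on the base. Defining $\oU_{g,\mu}(X,\beta)$ over $B$ by the same conditions, with all ramification tame, we prove the following.

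\begin{itemize}
\item Over every $B$ there is a proper moduli stack $\oV_{g,\mu}(X,\beta)$ with finite diagonal, in which $\oU_{g,\mu}(X,\beta)$ is the open locus of maps without inseparable components (Theorem \ref{main}).
\item If $d!$ is invertible on $B$, the two stacks coincide, and $\oU_{g,\mu}(X,\beta)$ is a proper Deligne--Mumford stack. One may replace $d$ by the largest multiplicity of a point on a curve of class $\beta$ (Theorem \ref{main}).
\item The bound is sharp. For all $g,n$ and all $r\ge2$, the stack $\oU_{g,(1^n)}(\PP^r,d)$ is proper over $\ZZ_{(p)}$ if and only if $p>d$ (Theorem \ref{sharp}).
\end{itemize}

The properness statements come from a theorem in which ramification plays no role. For any projective morphism $Y\to X$ we give a stability condition on finite maps to degenerations of $X$, equipped with a lift to $Y$, and show that the stable ones form a proper stack (Theorem \ref{general}). The stack $\oV_{g,\mu}(X,\beta)$ is a closed substack of the one for $Y=\PP TX$. The virtual fundamental class of $\oU_{g,\mu}(X,\beta)$ extends to positive characteristic. Moreover, taking $Y=X$ gives a second compactification of the same space of tame maps, which is proper and has a virtual fundamental class in every characteristic (Section \ref{virtual}).

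For targets of dimension at least two, the earlier work known to us is in characteristic zero. This includes Nesterov's wall-crossing between stable maps and unramified maps \cite{Ne}, which proves the conjecture of Pandharipande stated in \cite{KKO}. For target curves, stable ramified maps are the admissible covers of \cite{HM}, treated over $\ZZ[1/d!]$ by Mochizuki \cite{Mo}. Proper Hurwitz spaces at bad primes were constructed by Abramovich and Oort \cite{AO}, as closures, and more recently by Hippold \cite{Hi}, using logarithmic methods.

The properness proof in \cite{KKO} uses Abhyankar's lemma and the zeros of derivatives, and these are not available when the reduction is inseparable. We instead describe a degeneration of $X$ over a valuation ring by a finite set of balls, and determine the correct set from Laurent expansions. This is modelled on the stable reduction of finite covers of curves due to Coleman \cite{Co} and Liu \cite{Liu}, and on its analytic treatment in \cite{ABBR}. The idea of controlling ramification by the tangent line map is from \cite{KKO}. Admissibility is J.~Li's predeformability \cite{Li}, and we study it by means of a universal target, as in \cite{AMW}.

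\subsection{Conventions}
Throughout, $B$ is a Noetherian scheme and $X\subset\PP^N_B$ is closed and smooth over $B$, with geometrically connected fibers of dimension $r\ge1$. Products are over $B$. A \emph{curve class} $\beta$ prescribes the degree $d\ge1$ of a $1$-cycle, and possibly further invariants which are locally constant in families. An example is a class modulo algebraic equivalence over an algebraically closed field. Let $m(\beta)$ be the largest multiplicity of a point on an effective cycle of class $\beta$ in a geometric fiber of $X$, or $1$ if there is no such cycle. Then $m(\beta)\le d$.

We use the theorem that stable maps of given genus, degree and number of markings to a projective scheme over a Noetherian base form a proper algebraic stack \cite[Theorem 2.8 and \S2.5]{AO}.

\section{Fulton--MacPherson degeneration spaces over a base}

\subsection{FM spaces}\label{FM}
Let $W\to S$ be flat and projective of relative dimension $r$, let $\sigma$ be a section of its smooth locus, and let $t$ be a function on $S$. Define $W[\sigma,t]$ to be the pullback of $\mathrm{Bl}_{\sigma\times0}(W\times\A^1)\to S\times\A^1$ along the graph of $t$. If $z=(z_1,\ldots,z_r)$ are \'etale coordinates cutting out $\sigma$, then near $\sigma$ it is the locus in $W\times\PP^r$ where $(z,t)$ is proportional to the homogeneous coordinates. It is covered there by the charts
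\begin{gather}
z=t\zeta,\qquad \zeta=(\zeta_1,\ldots,\zeta_r),\label{chartA}\\
z=z_1u,\qquad z_1w=t,\qquad u=(1,u_2,\ldots,u_r),\label{chartB}
\end{gather}
and those obtained from \eqref{chartB} by permuting the indices. On the overlap, $\zeta=w^{-1}u$. Thus $W[\sigma,t]$ is flat over $S$, and it equals $W$ where $t$ is a unit. If $\lambda$ is a unit, $b\in\cO_S^r$, and $\sigma'$ is a section cut out by $z-tb$, a linear change of the homogeneous coordinates gives an isomorphism over $W$
\begin{equation}\label{change}
W[\sigma,t]\cong W[\sigma',\lambda t],\qquad \zeta'=(\zeta-b)/\lambda .
\end{equation}
The exceptional divisor provides a line bundle $E$ with sections $\sz$ of $E$ and $\sw$ of $E^{-1}$ such that $\sz\sw=t$. The pair $(\sz,\sw)$ is $(t,1)$ in \eqref{chartA}, $(z_1,w)$ in \eqref{chartB}, and $(1,t)$ away from $\sigma$.

\begin{Def}
A \emph{tower} over $S$ is obtained from $X\times S$ by finitely many steps $W\mapsto W[\sigma_j,t_j]$. An \emph{FM space} over $S$ is an algebraic space $W\to S$ with a map $\pi\colon W\to X$ which is isomorphic to a tower \'etale locally on $S$. Isomorphisms are required to commute with $\pi$.
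\end{Def}

Over an algebraically closed field these are the degenerations of \cite{FM}. The components form a tree. The \emph{root} is a blowup of $X$ at finitely many points. Every other component $v$, called a \emph{screen}, is a blowup of $\PP^r$ at finitely many points of the affine space with coordinates $\zeta$. It meets its parent along the hyperplane at infinity $D(v)$. The blown-up points are the \emph{centers} of the component, and correspond to its children. A screen is an \emph{end} if it has no center, and is \emph{ruled} if it has exactly one.

Coordinates at a point of $X$ induce, by translation and \eqref{chartA}, coordinates on all screens over that point. In these coordinates an isomorphism of FM spaces has the form $\zeta\mapsto\lambda\zeta+b$ on each screen. Indeed, it is the identity on the root, and inductively it comes on each screen from a projective transformation fixing the hyperplane at infinity pointwise.

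\subsection{The stack $\X$}
Towers with $l$ steps are parametrized by a smooth $B$-scheme $T_l$ of finite type: $T_0=B$, and $T_{l+1}$ is the product of $\A^1$ with the smooth locus of the universal tower over $T_l$.

\begin{Prop}\label{stackX}
FM spaces form an algebraic stack $\X$, smooth of relative dimension $0$ over $B$, with separated and quasi-compact diagonal. The morphism $\coprod_lT_l\to\X$ is smooth and surjective. A flat projective family of finite presentation with a map to $X$ is an FM space if its geometric fibers are.
\end{Prop}

\begin{proof}
Let $\mathfrak Y$ be the stack of flat, finitely presented, \'etale locally projective families with a map to $X$. It is limit preserving. By the theory of Hilbert schemes, its diagonal is representable, separated and locally of finite presentation. We show that $T_l\to\mathfrak Y$ is smooth. Liftings of a family with closed fiber $W$ across a small extension of Artinian rings, when they exist, form a torsor under $\Ext^1(\LL_{W/X},\cO_W)$ \cite[III.2.1]{Il}. Since $T_l$ is smooth over $B$, it suffices to show that the Kodaira--Spencer map onto this group is surjective at every point of $T_l$.

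We work over a field and use induction on $l$. Let $c\colon W'=W[\sigma,t]\to W$ be the last step. We may assume $t=0$. Let $\widetilde P\to P=W\times\A^1$ be the blowup at $o=(\sigma,0)$. Both schemes are flat over $\A^1$, so $Rc_*\cO_{W'}=\cO_W$ and $\LL_{W'/W}$ is the derived restriction of $\LL_{\widetilde P/P}$. We obtain an exact sequence
\[
\Ext^1(\LL_{\widetilde P/P},\cO_{W'})\to\Ext^1(\LL_{W'/X},\cO_{W'})\to\Ext^1(\LL_{W/X},\cO_W).
\]
By induction it is enough to show that the first group is spanned by variations of $(\sigma,t)$. The dual of $\LL_{\widetilde P/P}$ is $Q[-1]$, where the cokernel $Q$ of the tangent map is the universal quotient bundle on the exceptional divisor $\PP(T_oP)$. Hence $\Ext^1(\LL_{\widetilde P/P},\cO_{\widetilde P})=H^0(Q)=T_oP$ is spanned by motions of the point $o$, and $\Ext^2(\LL_{\widetilde P/P},\cO_{\widetilde P})=H^1(Q)=0$. The sequence $0\to\cO_{\widetilde P}\to\cO_{\widetilde P}\to\cO_{W'}\to0$ gives the required surjectivity.

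Thus $\X$ is the open substack of $\mathfrak Y$ covered by the $T_l$. It has relative dimension $0$, since the fiberwise dense locus where all $t_j\ne0$ is a copy of $B$. A tower has a relatively ample bundle $\pi^*\cO(a)\otimes\bigotimes E_j^{-a_j}$, and an isomorphism of fibers matches the screens. So the graphs of such isomorphisms have finitely many Hilbert polynomials, and the diagonal is quasi-compact.
\end{proof}

\begin{Rmk}\label{sameFM}
In the setting of \cite{KKO}, these are the FM spaces defined there. By the proposition, the smooth stack $\X[n]$ of \cite[\S2.8]{KKO} maps to $\X$ by a birational monomorphism, which is an open immersion by Zariski's main theorem. The $\X[n]$ together contain all geometric points of $\X$.
\end{Rmk}

\subsection{The universal target}\label{target}
For a function $t$ on $S$, let $\cA_t=[\{\sz\sw=t\}/\Gm]$ be the $S$-stack of triples $(E,\sz,\sw)$ as above. The open substack $\cA_t^\circ$ where $\sz$ and $\sw$ do not both vanish consists of two copies of $S$ glued along $\{t\ne0\}$, so it is \'etale over $S$. For a tower put
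\[
\cA=\prod\nolimits_j\cA_{t_j},\qquad \cA^\circ=\prod\nolimits_j\cA^\circ_{t_j},\qquad L=\bigotimes\nolimits_jE_j,
\]
with products over $S$. The charts show that $W\to\cA$ is smooth, and that the preimage of $\cA^\circ$ is the smooth locus of $W/S$. The bundle $\Omega^\dagger=\Omega_{W/\cA}$ has basis $dz_1/z_1,du_2,\ldots,du_r$ in \eqref{chartB}. In both charts the forms $dz_i/\sz$ are also a basis. By induction,
\begin{equation}\label{logforms}
\Omega^\dagger=\pi^*\Omega_{X/B}\otimes L .
\end{equation}

These constructions descend to $\X$. Indeed, if $S$ is smooth over $T_l$, the divisors $\{t_j=0\}$ are the images of the components of the relative singular locus. The divisors $\{\sz_j=0\}$ and $\{\sw_j=0\}$ are the two parts into which that component divides $W|_{t_j=0}$, the second containing the root. So, locally and up to order, they do not depend on the presentation as a tower.

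\section{The stacks of stable finite and stable ramified maps}

\subsection{Admissible maps}
Let $C\to S$ be an $n$-pointed prestable curve of genus $g$ and $W\to S$ an FM space.

\begin{Def}
An $S$-morphism $C\to\cA$ is \emph{admissible} if it takes the smooth locus of $C/S$ to $\cA^\circ$ and the following holds at each node $q$ of a geometric fiber. There is exactly one index $j=j(q)$ for which $\sz_j$ and $\sw_j$ both vanish at $q$, and \'etale locally at $q$
\begin{equation}\label{AC}
\sz_j=\alpha x^m,\qquad \alpha\,\sw_j=\epsilon y^m .
\end{equation}
Here $x,y$ are coordinates of the node with $xy=s\in\cO_S$, the elements $\alpha\in\cO_C$ and $\epsilon\in\cO_S$ are units, and $m\ge1$ is the \emph{contact order}. A map $f\colon C\to W$ is admissible if its composite with $W\to\cA$ is.
\end{Def}

Any other coordinates of the node are, up to order, multiples of $x,y$ by units whose product lies in $\cO_S$ (\cite[\S3.7]{Mo}, \cite[\S2]{Ka}). So \eqref{AC} can be tested in any coordinates. In given coordinates, $\alpha$ and $\epsilon$ are unique. For if $\alpha x^m=x^m$ and $\alpha\epsilon'y^m=\epsilon y^m$, expansion in $1,x^i,y^i$ shows successively that $\alpha$ has constant term $1$, that $\epsilon'=\epsilon$, and that $\alpha=1$. The equations are linear in $\alpha$. Hence, over a complete Noetherian local ring with algebraically closed residue field, they can be tested in $\widehat\cO_{C,q}$, where they become the condition of \cite[Definition 3.2.1]{KKO}.

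\begin{Lemma}\label{base}
The triples $(C,W,C\to\cA)$ with $C\to\cA$ admissible form an algebraic stack $\fB$, which is flat and a local complete intersection over $B$, of relative dimension $3g-3+n$. The triples with bounded contact orders and bounded numbers of nodes and screens lie in a quasi-compact open substack.
\end{Lemma}

\begin{proof}
Let $S$ be the product of some $T_l$ with a smooth chart of finite type of the stack $\fM_{g,n}$ of prestable curves. Admissible maps have no automorphisms, since the smooth locus of $C$ is schematically dense. So the pullback $\fB_S$ is a limit preserving sheaf. Its diagonal is affine of finite presentation, being given by isomorphisms of line bundles with sections on a proper flat curve.

Fix a geometric point of $\fB_S$, with nodes $q_1,\ldots,q_\nu$ and contact orders $m_q$. Pass to an \'etale neighborhood in $S$, choose coordinates $x_qy_q=s_q$ at the nodes, and put
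\begin{equation}\label{Z}
Z=\{\,t_{j(q)}=\epsilon_qs_q^{m_q}\text{ for all }q\,\}\subset S\times\Gm^\nu .
\end{equation}
After a further \'etale shrinking, we may assume that each $t_j$ is a unit or vanishes at the given point, and that the following holds for each $j$ of the second kind. Over the locus where the nodes with $j(q)=j$ persist, their complement in $C$ is a disjoint union of two open sets extending the sets $\{\sz_j\neq0\}$ and $\{\sw_j\neq0\}$ of the given fiber. This decomposition defines a map from the complement of these nodes in $C_Z$ to $\cA^\circ_{t_j}$. It glues with the maps $(x_q^{m_q},\epsilon_qy_q^{m_q})$ near the nodes. We obtain $Z\to\fB_S$, with the given point in its image.

Over an Artinian local ring, an admissible map whose closed fiber comes from $Z$ determines unique $\epsilon_q$. One uses \eqref{AC} if the node $q$ persists, and \eqref{Z} otherwise. Two such maps with the same closed fiber and the same $\epsilon_q$ are locally isomorphic, by \eqref{AC} and because $\cA^\circ$ is \'etale over $S$. The local isomorphisms are unique, so they glue. Hence $Z\to\fB_S$ is \'etale, and $\fB_S$ is an algebraic space.

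The $s_q$ and $t_j$ are part of a system of \'etale coordinates on $S/B$. If $\nu_j\geq1$ nodes have $j(q)=j$, their $\nu_j$ equations define a locus of fiberwise codimension $\nu_j$, since its part with $t_j=0$ has codimension $\nu_j+1$. Different $j$ involve different variables. So $Z$ is a flat complete intersection over $B$, of the same relative dimension as $S$.

Finally, over a geometric point of $S$ there are finitely many types of admissible maps with bounded contact orders. Their charts cover all such maps over the nearby points at which the same $s_q$ and $t_j$ vanish. The last assertion follows by Noetherian induction.
\end{proof}

Let $\fN$ be the stack of finite admissible maps $f\colon C\to W$ such that $\pi\circ f$ has class $\beta$ and the sections $f(p_i)$ are disjoint. It is open in the stack of sections of $C\times_{\cA}W\to C$ over $\fB$, so it is algebraic and locally of finite type. Its diagonal is separated and quasi-compact by Proposition \ref{stackX}. On every geometric fiber we have
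\begin{equation}\label{degzero}
\deg f^*E_j=0 .
\end{equation}
Indeed, if $t_j=0$, the section $\sz_j$ of $E_j$ on one side and the section $\sw_j$ of $E_j^{-1}$ on the other vanish at the same nodes to the same orders.

\subsection{Stable finite maps}
Fix a projective $B$-scheme $Y$ with a morphism to $X$, a very ample bundle $H$ on $Y$, and an integer $e$. We consider objects of $\fN$ together with a lift $\gamma\colon C\to Y$ of $\pi\circ f$ such that $\deg\gamma^*H=e$.

Over an algebraically closed field, every component $\Gamma$ of $C$ is smooth and lies over one component of $W$. Components over the same component of $W$ are disjoint. If $\Gamma$ lies over a screen $v$, it maps nonconstantly to $\PP^r$. Its \emph{poles} are the points mapping to $D(v)$, and there is at least one. We call $\Gamma$ \emph{plain} if it is rational, has exactly one pole, and is contracted by $\gamma$. We call it \emph{monomial about} $a\in\A^r$ if $\Gamma\cong\PP^1$ and the map is $\zeta=a+x^mb$, with $m\ge1$ and $b\ne0$. A screen is \emph{plain} if all components over it are. The \emph{special points} of a component of $W$ are its centers and the points $f(p_i)$ lying on it.

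\begin{Def}
A screen is \emph{superfluous} if
\begin{itemize}
\item it is plain and has at most one special point, and
\item if it has a center, every component over it is monomial about that center.
\end{itemize}
We call $(C,W,f,\gamma)$ a \emph{stable finite map} if no geometric fiber has a superfluous screen. The stack of these is denoted $\oF_{g,n}(Y/X,\beta,e)$.
\end{Def}

No condition is imposed on the differential of $f$. To study stability we use two numbers. For a component $v$ of $W$ put
\[
\kappa(v)=\sum_{\Gamma\text{ over }v}\bigl(g(\Gamma)-1+\deg\gamma^*H|_\Gamma+\#\{\text{poles of }\Gamma\}\bigr),
\]
where components over the root have no poles. For a screen, $\kappa(v)\ge0$, with equality exactly when $v$ is plain. Every node is a pole on exactly one branch, so
\begin{equation}\label{total}
\sum\nolimits_v\kappa(v)=g-1+e .
\end{equation}
For a screen $v$, let $\ell(v)$ be the number of nodes over $D(v)$ and $d(v)$ the sum of their contact orders. Then $d(v)$ is the total degree in $\PP^r$ of the components over $v$. Put $h(v)=2d(v)-\ell(v)$.

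\begin{Lemma}\label{numerics}
\begin{enumerate}
\item For every screen, $d(v)\le m(\beta)$. Every component of $C$ has degree at most $m(\beta)$ over its image.
\item If $v$ is plain and ruled, with child $v'$, then $h(v)\ge h(v')$. Equality holds if and only if all components over $v$ are monomial about its center.
\item In a family over a discrete valuation ring, let a screen $A$ of the geometric generic fiber specialize to the subtree $\tau(A)$, and let $v_A\in\tau(A)$ be the screen nearest the root. Then $h(A)=h(v_A)$ and $\kappa(A)=\sum_{v\in\tau(A)}\kappa(v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The number $d(v)$ is the multiplicity, at the center belonging to $v$, of the image cycle in the parent of $v$. This is at most $m(\beta)$ if the parent is the root, and at most the degree of that cycle otherwise. The degree of a component over its image is bounded by the multiplicity at any point of the image.

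(2) For $\Gamma$ over $v$, let $n_\Gamma$ be the number of its points over the center, and let $\delta_\Gamma\ge0$ be its degree minus the sum of the contact orders at these points. Then
\[
h(v)-h(v')=\sum\nolimits_\Gamma(2\delta_\Gamma+n_\Gamma-1).
\]
We have $\delta_\Gamma=0$ exactly when $\Gamma$ maps onto a line through the center, and then $n_\Gamma\ge1$. So each term is nonnegative, and it vanishes exactly when $\Gamma$ is monomial.

(3) Since $t=\epsilon s^m$, a node persists in the generic fiber exactly when the double locus under it does, and its contact order is unchanged. This gives the first equality. The second follows from the constancy of arithmetic genus and degree for the closure of the curve over $A$, because each smoothed node is a pole on exactly one branch.
\end{proof}

\begin{Prop}\label{finitetype}
Stability is an open condition, and $\oF_{g,n}(Y/X,\beta,e)$ is an algebraic stack of finite type over $B$.
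\end{Prop}

\begin{proof}
By Lemma \ref{numerics}(2), stability depends only on the tree, the distribution of the markings, $\kappa$ and $h$. So it is constructible. Suppose that the screen $A$ in Lemma \ref{numerics}(3) is superfluous. Then all screens in $\tau(A)$ are plain, and together they carry at most one marking. If one of them is an end, it is superfluous. Otherwise $A$ is ruled and $\tau(A)$ is a chain of unmarked ruled screens. Along this chain $h$ is nonincreasing with total change zero, so all its screens are superfluous. Hence stability is preserved by generization, and is open.

There are at most $d$ components over the root, so $\kappa\ge-d$ there. By \eqref{total}, at most $M=g-1+e+d+n$ screens are marked or not plain. For a stable map these include all ends, so at most $M$ screens have two or more children. The remaining screens form at most $2M$ chains, along which $h$ strictly decreases. As $0\le h\le2d$, the number of screens is bounded. By Lemma \ref{numerics}(1), so are the contact orders and the number of nodes. By \eqref{degzero}, the degree of $f$ with respect to a relatively ample bundle on the universal tower is bounded. We conclude by Lemma \ref{base} and the boundedness of maps of bounded degree.
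\end{proof}

\subsection{Stable ramified maps}
We first restate the definition of \cite{KKO} over $B$.

\begin{Def}\label{defU}
An object of $\fN$ over $S$ is a \emph{stable ramified map} if it satisfies the following conditions.
\begin{itemize}
\item \emph{Ramification:} $f$ is unramified on the smooth locus of $C/S$ away from the markings, and near $p_i$ the ideal of $f(p_i)$ pulls back to that of $\mu_ip_i$.
\item \emph{Tameness:} the $\mu_i$ and the contact orders are nonzero in every geometric fiber.
\item \emph{Stability:} in every geometric fiber, an end with at most one marking contains the image of a component which is not a line, and an unmarked ruled screen contains the image of a component which is not a line through its center.
\end{itemize}
The stack of these is denoted $\oU_{g,\mu}(X,\beta)$.
\end{Def}

Tameness is automatic if $m(\beta)!$ is invertible, because ramification indices and contact orders are bounded by multiplicities, as in Lemma \ref{numerics}(1).

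For an admissible map, the differential on the smooth locus extends uniquely to
\[
df\colon f^*\Omega^\dagger\to\omega_{C/S}.
\]
At a node it takes $dz_1/z_1$ to $m\,dx/x+d\alpha/\alpha$. Since $d\alpha$ and the $f^*du_i$ vanish at the node as sections of $\omega_{C/S}$, the map $df$ is surjective there exactly when $m$ is invertible.

Let $\fN_\mu\subset\fN$ be the closed substack where $f$ maps each divisor $\mu_ip_i$ into the section $f(p_i)$. On it, $df$ takes values in $\omega'=\omega_{C/S}(-\sum(\mu_i-1)p_i)$. Write $f=f(p_i)+x^{\mu_i}\varphi(x)$ in coordinates near $p_i$. Then $df$ generates $\omega'$ at $p_i$ exactly when $\mu_i\varphi(0)\ne0$. Therefore the first two conditions of Definition \ref{defU} hold if and only if $f$ lies in $\fN_\mu$ and $df$ maps onto $\omega'$.

Now take $Y=\PP TX$, the bundle of tangent lines, with its tautological quotient $\Omega_{X/B}|_Y\to\cO_Y(1)$. Take $H=\cO_Y(1)\otimes\cO_X(a)$ for $a$ large, so that prescribing $e$ amounts to prescribing $\deg\gamma^*\cO_Y(1)$.

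\begin{Def}
Let $\oV_{g,\mu}(X,\beta)$ be the stack of stable finite maps $(C,W,f,\gamma)$, with $\gamma\colon C\to\PP TX$, such that
\begin{itemize}
\item $f$ lies in $\fN_\mu$;
\item $\deg\gamma^*\cO_Y(1)=2g-2-\sum(\mu_i-1)$;
\item under \eqref{logforms}, $df$ factors through a homomorphism
\[
\theta\colon\gamma^*\cO_Y(1)\otimes f^*L\to\omega' .
\]
\end{itemize}
\end{Def}

The last condition is the vanishing of a homomorphism of vector bundles on a proper flat curve. So $\oV_{g,\mu}(X,\beta)$ is a closed substack of $\oF_{g,n}(\PP TX/X,\beta,e)$ for the appropriate $e$. We call a component of a geometric fiber \emph{inseparable} if $df$ vanishes on it.

\begin{Prop}\label{open}
Forgetting $\gamma$ identifies the locus in $\oV_{g,\mu}(X,\beta)$ of maps without inseparable components with $\oU_{g,\mu}(X,\beta)$. This locus is open.
\end{Prop}

\begin{proof}
By \eqref{degzero}, the source and target of $\theta$ have the same total degree. If $\theta$ is nonzero on every component, it is therefore an isomorphism. So the locus in question is the open locus where $df$ maps onto $\omega'$. Conversely, such a surjection determines $\gamma$ uniquely, over any base: it is the tangent line map of \cite[Lemma 3.2.4]{KKO}. On a screen it is $[d\zeta_1:\cdots:d\zeta_r]$. It remains to compare the two stability conditions.

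Suppose a screen violates Definition \ref{defU}. Each component over it is a tame cover of a line, ramified at most over infinity and the special point. By the Riemann--Hurwitz formula the component is rational and totally ramified over these points. Also $\gamma$ is constant on it. So the screen is superfluous.

Conversely, a superfluous ruled screen clearly violates Definition \ref{defU}. On a superfluous end, each component is a polynomial map $\zeta=\phi(x)$ whose degree $m$ is a contact order, hence nonzero in the ground field. As $\gamma$ is constant, $\phi'=\psi(x)b$ for a constant vector $b$ and a polynomial $\psi$ of degree $m-1$. The only possible zero of $\psi$ is a marking $p_i$, with order $\mu_i-1$. So either $m=1$, or $m=\mu_i$ and $\phi-\phi(p_i)$ vanishes to order $m$ at $p_i$. In both cases the image is a line.
\end{proof}

In particular $\oU_{g,\mu}(X,\beta)$ is algebraic and of finite type. In the setting of \cite{KKO} it is a full substack of the stack defined there. The two have the same Artinian points, by Remark \ref{sameFM} and the discussion of \eqref{AC}, so they are equal.

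\begin{Prop}\label{large}
If $m(\beta)!$ is invertible on $B$, then $\oU_{g,\mu}(X,\beta)=\oV_{g,\mu}(X,\beta)$, and this is a Deligne--Mumford stack.
\end{Prop}

\begin{proof}
An inseparable component occurs only in characteristic $p>0$, and has degree at least $p$ over its image. This is excluded by Lemma \ref{numerics}(1).

An infinitesimal automorphism of a geometric point is a pair of vector fields $\partial_C,\partial_W$ compatible with $f$, where $\partial_C$ vanishes at the markings and $\partial_W$ kills functions from $X$. The field $\partial_W$ restricts to each component, is tangent to the double loci, and is zero on the root. If $\partial_W\ne0$, choose a screen $v$ on which it is nonzero, while it is zero on the parent. It vanishes along $D(v)$, so it is $(\lambda\zeta+b)\cdot\partial/\partial\zeta$ for a scalar $\lambda$ and a vector $b$. It is thus tangent to the lines through one point $o\in\PP^r$, and has no zero in $\A^r$ other than $o$. It vanishes at the special points of $v$, so $o$ is the only possible special point.

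On a component over $v$ we have $df(\partial_C)=\partial_W\circ f\ne0$. Hence the projection of this component from $o$ has zero differential. The projection has degree at most $m(\beta)$, so it is constant. All images in $v$ are therefore lines through $o$, contrary to stability. Thus $\partial_W=0$, and then $\partial_C=0$ since $f$ is generically unramified.
\end{proof}

\section{Properness}

Let $R$ be a complete discrete valuation ring over $B$, with algebraically closed residue field $k$ and fraction field $K$. Let $\KK$ be the completion of an algebraic closure of $K$. We replace $K$ by finite extensions without further mention. Until Theorem \ref{general}, we fix a stable finite map $(C_K,W_K,f,\gamma)$ over $K$. Neither $C_K$ nor $W_K$ is assumed smooth. We may assume that $W_K$ is a tower, and that the components and nodes of $C_K$ are defined over $K$.

\subsection{Balls and models of the target}
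To each component of $W_K$ we attach a \emph{piece}. For the root it is $X(\KK)$, and for a screen it is the affine space $\KK^r$. On a screen we use coordinates $\zeta$ induced by \'etale coordinates on $X_R$. They are well defined up to translations, homotheties and $\mathrm{GL}_r(R)$. We regard the special points of a component as points of its piece.

A \emph{ball} in the piece of a screen is a set $\{|\zeta-a|\le|\lambda|\}$ with $\lambda\in\KK^\times$, for the maximum norm. In the root piece, \'etale coordinates identify each fiber of $X(\KK)\to X(k)$ with the open unit polydisc. The balls of this piece are the balls in these polydiscs, together with the \emph{root ball} $X(\KK)$. Every ball has a reduction map, to $X(k)$ for the root ball and to $k^r$ by $(\zeta-a)/\lambda$ otherwise. Its fibers are the \emph{residue classes} of the ball.

Two balls in a piece are nested or disjoint. The \emph{join} of two distinct balls or points in a piece is the smallest ball containing both. Let $\Sigma$ be the set of special points. A finite set $V$ of balls is \emph{closed} if it contains the root ball and all joins of pairs in $V\cup\Sigma$. It is \emph{complete} if, in addition, it contains a ball of every piece.

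A \emph{model} of $W_K$ is an FM space $W$ over $R$ with generic fiber $W_K$, in which the $f(p_i)$ extend to disjoint sections of the smooth locus. It is a tower, and we may omit the steps in which $t$ is a unit. Each screen of $W_k$ then has a chart \eqref{chartA} and determines the ball $\{|\zeta|\le1\}$. Let $V(W)$ consist of these balls and the root ball. We identify $V(W)$ with the set of components of $W_k$.

\begin{Lemma}\label{models}
The set $V(W)$ is complete, and every complete set arises from a model. If $V(W)=V(W')$, the identity of $W_K$ extends to an isomorphism $W\cong W'$.
\end{Lemma}

\begin{proof}
A step of the tower is made along a section $\zeta=a$ in the coordinates of a component $v$. If $t\ne0$, it produces the ball $\{|\zeta-a|\le|t|\}$ in a residue class of $v$. If $t=0$, then $a$ is a center of $W_K$, and the step produces the largest ball of $V(W)$ in the next piece. The children and the markings of $v$ occupy distinct residue classes. So $V(W)$ is complete.

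Conversely, let $V$ be complete. We may assume that its balls are defined over $K$. A residue class of $v\in V$ which contains elements of $V\cup\Sigma$ contains a largest one. Starting at the root, make a step $(a,t)$ if this element is the ball $\{|\zeta-a|\le|t|\}$, and no step if it is a marking. If it is a center $a$, make the step $(a,0)$, and identify the new generic screen with that of $W_K$ so that $\{|\zeta|\le1\}$ is the largest ball of $V$ in its piece. This produces a model with the set $V$.

Steps through distinct points of the closed fiber commute. So two towers with the same set of balls may be ordered in the same way. Then \eqref{change} gives, step by step, an isomorphism which is the identity on every piece. For steps with $t=0$ this uses the form of isomorphisms found in \S\ref{FM}.
\end{proof}

Let $V$ be closed. A ball $v\notin V$ is \emph{intermediate} for $V$ if it contains a ball of $V$ or a center. It then contains a largest element of $V\cup\Sigma$. So all the elements of $V\cup\Sigma$ in $v$ lie in one residue class, which we denote $\bar a(v)$.

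Suppose $V=V(W)$. The largest element just mentioned corresponds to a double locus $D$ of $W_k$. For a suitable point $a$ of that element, the charts \eqref{chartB} along $D$ give, on the piece containing $v$,
\begin{equation}\label{edge}
\zeta-a=\phi\,u,\qquad \phi\in K^\times z_1\ \text{ or }\ \phi\in K^\times w^{-1}.
\end{equation}
The second form occurs when the element is the largest ball of $V$ in the piece of a screen. Thus each residue class of $v$ other than $\bar a(v)$ specializes to one point of $D$, namely its direction from $\bar a(v)$. A ball which is neither in $V$ nor intermediate lies in such a residue class, or in a residue class of a ball of $V$ corresponding to a smooth point of $W_k$. So it specializes to a single closed point of $W_k$. These statements remain true over valued extensions of $\KK$.

\subsection{Local analysis}
We use the following description of analytic curves (\cite[\S2]{BL}, \cite{BPR}). Let $C$ be a prestable model of $C_K$ over $R$, and remove the nodes from $C_{\KK}^{\mathrm{an}}$. The points specializing to a smooth closed point of $C_k$ form an open disc. Those specializing to a node $xy=s$ form an open annulus $\{|s|<|x|<1\}$; when $s=0$ there is one such annulus for each branch. An invertible function on an annulus or disc is $\lambda x^m(1+\eta)$ with $|\eta|<1$ everywhere, and $m=0$ on a disc.

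A point $\xi$ has \emph{type 2} if its residue field is the function field of a smooth projective curve $C_\xi$ over $k$. These points are of three kinds:
\begin{itemize}
\item the \emph{vertices}, which correspond to the components of $C_k$;
\item the Gauss points of closed discs contained in the above discs and annuli;
\item the Gauss points $\xi_\rho$ of the \emph{circles} $|x|=\rho\in|\KK^\times|$ in the annuli.
\end{itemize}
Let a rational function have the expansion $\sum a_ix^i$ on a disc or annulus, where $x$ is the coordinate along a branch of the vertex $\xi$. Its norm at $\xi$ is $\sup|a_i|$. If this is at most $1$, its reduction on $C_\xi$ has the expansion $\sum\bar a_ix^i$.

For every $\xi$ of type 2 there is a unique ball $b(\xi)$ in whose coordinates $f$ reduces to a nonconstant map $f_\xi$ from $C_\xi$ to $\PP^r_k$, or to $X_k$ for the root ball. Indeed, suppose the reduction to $X_k$ is constant. For each nonconstant coordinate $f_i$, the restriction of $\xi$ to $\KK(f_i)$ is the Gauss norm of a disc with some center $a_i$ and radius $\rho_i$. For constant $f_i$ put $a_i=f_i$ and $\rho_i=0$. Then $b(\xi)$ is the ball of radius $\max\rho_i$ about $(a_i)$. We say that $\xi$ lies \emph{over} $b(\xi)$.

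The map $\gamma$ also has a reduction $C_\xi\to Y_k$. So, if $b(\xi)$ is not the root ball, it makes sense to say that $\xi$ is plain or monomial. A ball other than the root ball is \emph{plain} if all $\xi$ over it are plain. These notions do not depend on any model.

Suppose $f$ extends to $C\to W$ for a model $W$. Then $b(\xi)\in V(W)$ if and only if $\xi$ is a vertex whose component is neither contracted by $f$ nor mapped into the singular locus. In that case $f_\xi$ is the map on this component.

\begin{Lemma}\label{local}
Let $C$ be a pointed prestable model of $C_K$ to which $\gamma$ extends.
\begin{enumerate}
\item A point $\xi$ which is neither a vertex nor plain is a circle, and there is at most one such point in each annulus. Hence all but finitely many balls are plain.
\item Let $\xi$ be a vertex and $c\in C_\xi$ a point which is not a pole. If $c$ is the marking $p_i$, the residue class $f_\xi(c)$ of $b(\xi)$ contains $f(p_i)$. If $c$ is a branch of a node, this class contains a ball which is not plain, or a center, or the ball $b(\xi')$ of the vertex $\xi'$ on the other branch.
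\item Suppose $f$ extends to $C\to W$, and $v$ is intermediate for $V(W)$. Then every $\xi$ over $v$ which is not a vertex is monomial about $\bar a(v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On each disc or annulus, $\gamma$ and hence $\pi\circ f$ have constant reduction. So $f$ has an expansion $\sum a_ix^i$ there, with $a_i\in\KK^r$.

(1) At the Gauss point of a closed disc, $f_\xi$ is the reduction of a power series, so it is a polynomial and $\xi$ is plain. On an annulus, $b(\xi_\rho)$ is the ball about $a_0$ of radius
\[
\varrho(\rho)=\max_{i\ne0}|a_i|\rho^i ,
\]
and $f_{\xi_\rho}$ is given by the terms attaining this maximum. It has two poles only if these terms include a positive and a negative exponent. This happens for at most one $\rho$, namely at an interior minimum of $\varrho$.

(2) Use the coordinates in which $b(\xi)$ is the unit ball, or \'etale coordinates at $f_\xi(c)$ if it is the root ball. Then $|a_i|\le1$, and $\sum\bar a_ix^i$ is nonconstant, has no negative exponents, and has constant term $f_\xi(c)$. If $c=p_i$, the first claim follows.

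Let $c$ be a branch of a node $xy=s$. The function $\log\varrho$ is convex and piecewise linear in $\log\rho$, with nonzero slopes. Near $\rho=1$ its slope is positive, and $\varrho\to1$ as $\rho\to1$. If the slope changes sign, it does so at a circle which is not plain, and whose ball has radius less than $1$ and contains $a_0$. Otherwise $\varrho$ is increasing on the whole annulus. If then $s\ne0$, the ball $b(\xi')$ is the ball about $a_0$ of radius $\lim_{\rho\to|s|}\varrho(\rho)<1$. If $s=0$, there are no negative exponents. So $a_0$ is the image of a node of $C_K$, which is a center. In each case the ball or point lies in the class $\bar a_0$.

(3) The closed point to which $\xi$ specializes maps to the double locus $D$ of \eqref{edge}. On the corresponding disc or annulus, $u$ has constant nonzero reduction $\bar u$. The function $\phi$ is invertible there, since only the nodes of $C_K$ map to the singular locus of $W_K$. So
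\begin{equation}\label{monomial}
f-a=\lambda x^m(u_0+\eta),\qquad |u_0|=1,\quad|\eta|<1,
\end{equation}
with $u_0$ constant. At the Gauss point of a closed disc, or if $m=0$, this has constant reduction in the coordinates of $v$. As $b(\xi)=v$, it follows that $\xi$ is a circle and $m\ne0$. Then $f_\xi$ is monomial in the coordinate $x^{\pm1}$.
\end{proof}

Let $N_0$ be the finite set consisting of the root ball and the balls which are not plain. For a finite set of balls $N\supset N_0$, let $\overline N$ be obtained by adding the joins of all pairs in $N\cup\Sigma$. This set is closed. A ball $v$ which is intermediate for $\overline N$ is \emph{bent} if some $\xi$ over it is not monomial about $\bar a(v)$. Put
\[
V_N=\overline N\cup\{\text{bent balls}\}.
\]

\begin{Lemma}\label{VN}
The set $V_N$ is finite and closed. If $v$ is intermediate for $V_N$, every $\xi$ over $v$ is monomial about $\bar a(v)$.
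\end{Lemma}

\begin{proof}
Choose a model $W$ with $V(W)\supset\overline N$, and let $C$ be the stable limit of $(f,\gamma)\colon C_K\to W\times_XY$. A bent ball outside $V(W)$ is intermediate for $V(W)$, with the same class $\bar a(v)$. By Lemma \ref{local}(3), a vertex of $C$ lies over it. So there are finitely many bent balls. Adding intermediate balls to a closed set creates no new joins and no new intermediate balls, and does not change the classes $\bar a(v)$. The other assertions follow.
\end{proof}

\subsection{Valuative criteria}

\begin{Prop}\label{existence}
The stable finite map $(C_K,W_K,f,\gamma)$ extends to a stable finite map over $R$, after a finite extension of $K$.
\end{Prop}

\begin{proof}
A piece containing no ball of $V_{N_0}$ has at most one special point. In each such piece choose one ball, containing the special point if there is one, and add these balls to $N_0$ to form $N$. (Step 4 will show that there are no such pieces.) Then $V=V_N$ is complete. Let $W$ be its model, and let $(f,\gamma)\colon C\to W\times_XY$ be the limit as an ordinary $n$-pointed stable map.

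\emph{Step 1: every vertex lies over a ball of $V$.} Otherwise choose a vertex $\xi$ for which $v=b(\xi)\notin V$ is minimal under inclusion. The ball $v$ is plain, so $C_\xi$ is rational, has one pole, and is contracted by $\gamma$. It is also contracted by $f$. Indeed, if $v$ is not intermediate, it specializes to a point of $W_k$. If it is intermediate, then $\xi$ is monomial by Lemma \ref{VN}, so its direction from $\bar a(v)$ is constant.

By stability of the limit, $C_\xi$ has at least three markings or branches of nodes. Two of them, $c\ne c'$, are not poles. By Lemma \ref{local}(2) and minimality, the classes $f_\xi(c)$ and $f_\xi(c')$ contain elements of $V\cup\Sigma$. If $c$ or $c'$ is a branch of a node, $v$ contains a ball of $V$ or a center. If both are markings, $v$ contains the join of two distinct points $f(p_i)$, which is a ball of $V$. So $v$ is intermediate, and $f_\xi(c)=f_\xi(c')=\bar a(v)$. This is impossible for a map which is monomial about $\bar a(v)$.

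Thus $f$ is finite and maps no component of $C_k$ into the singular locus.

\emph{Step 2: nodes map to the singular locus.} Suppose a node $c$ maps to a smooth point of $W_k$, on the component $v$. Both branches lie over $v$, so the third alternative for nodes in Lemma \ref{local}(2) is excluded. The residue class $f(c)$ therefore contains a ball of $V$ or a center. Then this point was blown up in constructing $W$, a contradiction.

\emph{Step 3: admissibility.} This step is the argument of \cite[Proposition 2.2]{Li}. Let $c\in C_k$ map to the singular locus, where we have the chart $z_1w=t$. Both $z_1$ and $w$ vanish at $c$, and by Step 1 they do not both vanish on a branch of $C_k$.

Suppose $t\ne0$. Then $c$ is not a limit of a node of $C_K$, and $z_1,w$ are units of $\widehat\cO_{C,c}\otimes K$. If $c$ is a node, such units have the form $\lambda\alpha x^m$ with $\lambda\in K^\times$, $m\in\ZZ$ and $\alpha\in\widehat\cO_{C,c}^\times$. If $c$ is smooth, they have this form with $m=0$. After exchanging $x$ and $y$ if necessary,
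\[
z_1=\lambda\alpha x^m,\qquad w=\lambda'\alpha^{-1}y^m,\qquad \lambda,\lambda'\in R,\quad m\ge0 .
\]
If $m=0$, both functions vanish on $C_k$ near $c$. So $c$ is a node and $m>0$. On the branch $y=0$ we have $w=0$, so $\lambda$ is a unit. Likewise $\lambda'$ is a unit, and \eqref{AC} holds.

Suppose $t=0$. On a component of $C$ through $c$, one of $z_1,w$ is zero. The divisor of the other passes through $c$ and has no vertical component, so it is supported on closures of nodes of $C_K$. Hence $\widehat\cO_{C,c}=R[[x,y]]/(xy)$. Admissibility over $K$ gives $z_1=\alpha_1(x)x^m$ and $w=\alpha_2(y)y^m$, and the $\alpha_i$ are units since there are no further zeros. Then \eqref{AC} holds with $\alpha=\alpha_1(x)\alpha_2(0)/\alpha_2(y)$ and $\epsilon=\alpha_1(0)\alpha_2(0)$.

\emph{Step 4: $N=N_0$.} Suppose the piece of a screen $A$ of $W_K$ contains no ball of $V_{N_0}$. All its balls are plain, so $A$ is plain by Lemma \ref{numerics}(3). It has at most one special point. If it has no center, it is superfluous. If it has a center, then none of the balls containing the center is bent for $\overline N_0$. So $\tau(A)$ consists of the chosen ball alone, and all components over this ball are monomial. By Lemma \ref{numerics}(2) and (3), $A$ is again superfluous. Both cases contradict stability over $K$.

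\emph{Step 5: stability.} Let $v\in V_{N_0}$ be a screen of $W_k$. The components over it are the curves $C_\xi$ for all $\xi$ over the ball $v$. If $v\in N_0$, the screen is not plain. If $v\in\overline N_0\setminus N_0$, it has two special points. If $v$ is bent, it has the center $\bar a(v)$, and a component which is not monomial about it. So $v$ is not superfluous.
\end{proof}

\begin{Prop}\label{uniqueness}
If $(C,W,f,\gamma)$ is any stable finite map over $R$ extending the given one, then $V(W)=V_{N_0}$. Consequently an isomorphism between the generic fibers of two stable finite maps over $R$ extends over $R$.
\end{Prop}

\begin{proof}
By admissibility, $f$ has the form \eqref{monomial} with $m\ne0$ on every annulus, so every circle is plain. All vertices lie over balls of $V(W)$. By Lemma \ref{local}(1) we get $N_0\subset V(W)$, and hence $\overline N_0\subset V(W)$. A bent ball outside $V(W)$ would be intermediate for $V(W)$ with no vertex over it, contradicting Lemma \ref{local}(3). So $V_{N_0}\subset V(W)$.

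Let $v\in V(W)\setminus\overline N_0$. Suppose $v$ is not intermediate for $\overline N_0$. Then a minimal ball of $V(W)$ inside $v$ is a plain end. It has at most one marking, since joins of markings lie in $\overline N_0$. This contradicts stability. So every ball in $V(W)\setminus\overline N_0$ is intermediate for $\overline N_0$. It follows that all elements of $V(W)\cup\Sigma$ strictly inside $v$ lie in the class $\bar a(v)$. The screen $v$ is therefore plain, ruled and unmarked. As it is not superfluous, $v$ is bent. Thus $V(W)=V_{N_0}$.

The set $V_{N_0}$ depends only on the generic fiber. By Lemma \ref{models}, an isomorphism of generic fibers extends to the targets. It then extends to the curves, since finite maps are stable maps and the stack of stable maps is separated. An extension of the isomorphism is unique, so it descends from a finite extension of $R$ to $R$.
\end{proof}

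\begin{Thm}\label{general}
The stack $\oF_{g,n}(Y/X,\beta,e)$ is a proper algebraic stack over $B$ with finite diagonal.
\end{Thm}

\begin{proof}
It is of finite type by Proposition \ref{finitetype}, with separated and quasi-compact diagonal. The valuative criteria may be tested on complete discrete valuation rings with algebraically closed residue field (\cite[7.8 and 7.10]{LM}, together with \cite{Ol2}). So it is proper by Propositions \ref{existence} and \ref{uniqueness}.

In particular, the reduced identity component of the automorphism group of a geometric point is proper. It acts on each screen through an affine group, by \S\ref{FM}, so it acts trivially on $W$. It is then trivial because $f$ is finite. The diagonal is thus proper and quasi-finite.
\end{proof}

We can now state the extension of \cite[Theorem 4.2.3]{KKO}.

\begin{Thm}\label{main}
Let $X$ be smooth and projective over a Noetherian scheme $B$, and let $g$, $\mu$ and $\beta$ be arbitrary.
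\begin{enumerate}
\item The stack $\oV_{g,\mu}(X,\beta)$ is a proper algebraic stack over $B$ with finite diagonal. It contains $\oU_{g,\mu}(X,\beta)$ as the open substack of maps without inseparable components.
\item If $m(\beta)!$ is invertible on $B$, in particular if $d!$ is, then $\oU_{g,\mu}(X,\beta)$ equals $\oV_{g,\mu}(X,\beta)$ and is a proper Deligne--Mumford stack over $B$.
\end{enumerate}
\end{Thm}

\begin{proof}
The stack $\oV_{g,\mu}(X,\beta)$ is closed in $\oF_{g,n}(\PP TX/X,\beta,e)$. Apply Theorem \ref{general} and Propositions \ref{open} and \ref{large}.
\end{proof}

\subsection{Sharpness}

\begin{Thm}\label{sharp}
Let $r\ge2$, $g,n\ge0$ and $d\ge1$, and let $p$ be a prime. The stack $\oU_{g,(1^n)}(\PP^r,d)$ is proper over $\ZZ_{(p)}$ if and only if $p>d$. The same equivalence holds over $\FF_p$ if $p$ is odd or $g=0$.
\end{Thm}

\begin{proof}
One direction is Theorem \ref{main}. Let $p\le d$, and fix a line $\Lambda\subset\PP^r$. Over $\overline\FF_p$, let $h_0$ be a genus zero stable map to $\Lambda$ consisting of a Frobenius cover with $d-p$ components of degree one attached. It suffices to find a stable ramified map over some $K$ whose only component over the root has stable limit $h_0$. Any extension of it would have an inseparable component.

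The stack of genus zero stable maps to a projective space is smooth over the stack of prestable curves over $\ZZ$, since $H^1$ of the pullback of the tangent bundle vanishes. So $h_0$ is a limit of general maps from $\PP^1$, to $\Lambda$ or to $\PP^r$, in characteristic $0$ or in characteristic $p$, as we choose.

For $r+1$ forms of degree $d$, ramification at a given point is a condition of codimension $r\ge2$ on their $1$-jets. So a general map $\PP^1\to\PP^r$ is unramified. Adding general markings settles the case $g=0$.

Let $g>0$, and take $K$ of characteristic $0$ or of odd characteristic $p$. For two forms of degree $d\ge2$, proportionality of the $2$-jets at a given point has codimension $2$. So $h_0$ is the limit of a cover $h\colon\PP^1_K\to\Lambda$ with all ramification indices at most $2$. Add a screen at each branch point of $h$, with coordinates in which $\Lambda$ has the direction of the first axis. At each point of the fiber over it, attach the line $(x,0,\ldots,0)$ if the index is $1$, and the parabola $(x^2,x,0,\ldots,0)$ if the index is $2$.

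Now replace one parabola by the curve $y^2=\phi(x)$, with $\phi$ general of degree $2g+1$, mapped by $(x,1,0,\ldots,0)$. At each of its $2g+1$ finite branch points add a further screen containing a parabola. The result is a tame admissible map of genus $g$, unramified on the smooth locus. It has no ruled screens, and every end contains a parabola. With $n$ general markings over the root, it is the required stable ramified map.
\end{proof}

\begin{EG}
The stack in Theorem \ref{main}(1) need not be Deligne--Mumford. In characteristic $2$, let $W=\PP^2$ and let $f\colon\PP^1\to\Lambda$ be the Frobenius cover of a line. Let $\gamma$ be the pullback of a subbundle $\cO_\Lambda(1)\subset T\PP^2|_\Lambda$. Then $df=0$ and $\deg\gamma^*\cO_Y(1)=-2$, so this is a point of $\oV_{0,\emptyset}(\PP^2,2)$. Its automorphism group contains the Frobenius kernel of $\mathrm{PGL}_2$.
\end{EG}

\section{Virtual fundamental classes}\label{virtual}

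\subsection{Obstruction theory}
Let $\fB_\mu$ be the stack of objects of $\fB$ together with sections $q_i$ of $W$ lifting the images of the $p_i$ in $\cA$. It is smooth of relative dimension $nr$ over $\fB$. By Lemma \ref{base} it is a flat local complete intersection over $B$, of relative dimension $3g-3+n+nr$. Setting $q_i=f(p_i)$ gives a representable morphism $\fN_\mu\to\fB_\mu$. Write $\varpi$ for the projection of the universal curve and $T^\dagger$ for the dual of $\Omega^\dagger$.

\begin{Prop}\label{pot}
There is a relative perfect obstruction theory
\[
\Bigl(R\varpi_*f^*T^\dagger\bigl(-\textstyle\sum\mu_ip_i\bigr)\Bigr)^\vee\to\LL_{\fN_\mu/\fB_\mu},
\]
compatible with base change on $B$.
\end{Prop}

\begin{proof}
The space $P=C\times_{\cA}W$ is smooth over $C$, with relative tangent bundle $T^\dagger$. Since $\cA^\circ$ is \'etale over the base, $q_i$ defines a section of $P$ over the divisor $\mu_ip_i$. Let $P'\to P$ be the affine blowup along these sections. In local coordinates it replaces $z$ by $(z-z(q_i))/x^{\mu_i}$. It is smooth over $C$, with relative tangent bundle $T^\dagger(-\sum\mu_ip_i)$. Its sections are the sections of $P$ with the prescribed restrictions to the $\mu_ip_i$. Hence $\fN_\mu$ is open in the stack of sections of $P'\to C$ over $\fB_\mu$.

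For a smooth space over a family of prestable curves, the stack of sections has a perfect obstruction theory, dual to the derived pushforward of the relative tangent bundle along the universal section (\cite[\S6]{BF}, \cite[Proposition 2.5]{CL}). The construction uses only the cotangent complex and relative duality, so it applies over any base and commutes with base change.
\end{proof}

Let $\oF_{g,\mu}(X,\beta)$ be the closed substack of $\oF_{g,n}(X/X,\beta,d)$, formed with $H=\cO_X(1)$, where $f$ lies in $\fN_\mu$. It is proper over every $B$ by Theorem \ref{general}. Both $\oF_{g,\mu}(X,\beta)$ and $\oU_{g,\mu}(X,\beta)$ are open in $\fN_\mu$, by Proposition \ref{finitetype} and the proof of Proposition \ref{open}. Both contain, as an open substack, the space of tame maps from smooth curves to $X$ with which the paper began.

\begin{Cor}
Over a field of any characteristic, $\oU_{g,\mu}(X,\beta)$ and $\oF_{g,\mu}(X,\beta)$ have virtual fundamental classes of dimension
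\[
(r-3)(1-g)+\int_\beta c_1(TX)+n-r\sum(\mu_i-1),
\]
which agree on their intersection. The first stack is proper in characteristic $0$ or $p>m(\beta)$, and the second is always proper.
\end{Cor}

\begin{proof}
Apply the virtual pullback \cite{Kr,Ma} defined by Proposition \ref{pot} to the fundamental class of a quasi-compact open substack of $\fB_\mu$ containing the image. The dimension follows from Riemann--Roch, \eqref{logforms} and \eqref{degzero}.
\end{proof}

\begin{Rmk}
In characteristic zero, the class on $\oU_{g,\mu}(X,\beta)$ is that of \cite[\S5.1]{KKO}. The obstruction complex is the same, and the charts \eqref{Z} are \'etale over the stack of log structures used there, by \cite[Corollary 5.25]{Ol1} applied to the monoid with relations $\log t_{j(q)}=m_q\log s_q$. The evaluation maps $\gamma(p_i)$ to $\PP TX$ exist over any base, so the ramified Gromov--Witten invariants of \cite{KKO} are defined in every characteristic $p>m(\beta)$.

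Two questions are not settled here. We do not construct a virtual class on $\oV_{g,\mu}(X,\beta)$ along its inseparable locus, and we do not compare the invariants of $\oF_{g,\mu}(X,\beta)$ with those of $\oU_{g,\mu}(X,\beta)$.
\end{Rmk}

\end{document}
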